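\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\ip}[2]{\left(#1,\, #2\right)}
\newcommand{\infspec}{\operatorname{infspec}}
\newcommand{\HW}{{\rm hw}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\kk}{{\rm k}}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}

\begin{document}

\title{Droplet Energies of the Spin-$1/2$ XXZ Chain\\[5pt]
with Kink Boundary Conditions: A Short Proof}
\author{Claude}
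\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nachtergaele, Spitzer and Starr computed the thermodynamic limit of the lowest
energy of the ferromagnetic XXZ chain with kink boundary conditions at total
$\textrm{SU}_q(2)$ spin $L/2-n$. They also showed that droplet and periodic
boundary conditions give the same limit. We prove both theorems, for all $n$
and all $0<q<1$, by elementary linear algebra on finite chains. The proof gives
explicit finite-size bounds.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the energy of a droplet, a bound cluster of $n$ overturned
spins, in the ferromagnetic XXZ chain
\begin{equation*}
 H_L\,=\,\sum_{x=1}^{L-1}h_{x,x+1}\,,\qquad
 h_{x,y}\,=\,\frac14-S^3_xS^3_y-\frac1\Delta\left(S^1_xS^1_y+S^2_xS^2_y\right),
\end{equation*}
where $\Delta=(q+q^{-1})/2$ and $0<q<1$. On a ring, or with boundary fields
that repel down spins, the droplet energy is the lowest eigenvalue in the
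sector with $n$ down spins. With kink boundary fields every such sector
contains a state of zero energy. One then fixes the total spin for the quantum
group $\textrm{SU}_q(2)$ to be $L/2-n$. Nachtergaele, Spitzer and Starr
\cite{NSS} proved that all these energies converge, as $L\to\infty$, to
\begin{equation}\label{eq:eps}
 \eps_n\,=\,\frac{(1-q^2)(1-q^n)}{(1+q^2)(1+q^n)}\,.
\end{equation}

Their proof passes through the infinite chain. The number $\eps_n$ is
identified there by a direct integral decomposition, the Bethe ansatz and a
Perron-Frobenius theorem in infinite dimensions. (Fischbacher and Stolz
\cite{FS} later recast this part in terms of Schr\"odinger operators.) The
harder part is to impose the constraint on the total spin. For this,
\cite{NSS} uses the Hulth\'en bracket basis and the Temperley-Lieb action on
it, their extension to infinite volume, bounds on the change of basis and its
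inverse, a generalized Wielandt theorem, and the monotonicity in $L$ proved in
\cite{NSS04}. We know of no other published proof for kink boundary
conditions.

Our argument consists of two exact statements about finite chains. First, if
both ends carry a repulsive field of strength $\eps_n$, then the ground state
with $n$ down spins is an explicit product, and its energy is $\eps_n$ for
every $L$. Second, the kink energy at total spin $L/2-n$ \emph{equals} the
lowest energy of $n$ down spins on $L-1$ sites with repulsive fields of
strength $1$. For the second statement we pair a highest weight vector with
the vectors
\begin{equation*}
 Z_{y_1}\cdots Z_{y_n}\Omega\,,\qquad Z_y\,=\,q^{2(S^3_1+\dots+S^3_y)}\,,
\end{equation*}
where $\Omega$ is the kink ground state. The result, as a function of
$y_1<\dots<y_n$, is a wave function on the shorter chain. Apart from the
symmetry that enters the statement of the theorem, the only result we quote is
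the Perron-Frobenius theorem for finite matrices.

The main ingredients have precedents. The product wave function is the Bethe
bound state of \cite{NSS}. Products of the $Z_y$ are the duality functions of
Borodin, Corwin and Sasamoto \cite{BCS} for the asymmetric exclusion process.
An intertwiner into a spin chain with one site fewer was found by
Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin \cite{MRRS}, by a much longer
computation and for another purpose. Our contribution is to show that the
duality functions yield such an intertwiner directly, and that this reduces the
droplet problem to one explicit eigenvector. Remarks \ref{rem:bethe},
\ref{rem:duality} and \ref{rem:MRRS} give further details.

\section{Set-up and main results}

\subsection{Kink boundary conditions}

Let $\Hil_L=(\C^2)^{\otimes L}$, with spin-$1/2$ matrices $S^i_x$ and
$S^\pm_x=S^1_x\pm iS^2_x$ at the sites $x\in[1,L]\subset\Z$. Inner products are
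linear in the second argument. We write $\Num_x=\frac12-S^3_x$ for the
projection onto a down spin at $x$, and $\Hil_L(n)$ for the subspace with $n$
down spins. The kink Hamiltonian is
\begin{equation*}
 H^\kk_L\,=\,\sum_{x=1}^{L-1}h^\kk_{x,x+1}\,,\qquad
 h^\kk_{x,x+1}\,=\,h_{x,x+1}-\frac\alpha2\left(S^3_x-S^3_{x+1}\right),\qquad
 \alpha=\frac{1-q^2}{1+q^2}\,.
\end{equation*}
Both $h$ and $h^\kk$ vanish on parallel spins. In the basis
$\ket{\downarrow\uparrow},\ket{\uparrow\downarrow}$ they are
\begin{equation}\label{eq:matrices}
 h\,=\,\frac1{2\Delta}\begin{bmatrix}\Delta&-1\\-1&\Delta\end{bmatrix},\qquad
 h^\kk\,=\,\frac1{2\Delta}\begin{bmatrix}q^{-1}&-1\\-1&q\end{bmatrix}.
\end{equation}
Thus $h^\kk$ is the orthogonal projection onto the $q$-singlet
$s=\ket{\downarrow\uparrow}-q\ket{\uparrow\downarrow}$.

The $\textrm{SU}_q(2)$ symmetry \cite{PS} is the fact that $H^\kk_L$ conserves
the number of down spins and commutes with
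\begin{equation*}
 S^+\,=\,\sum_{x=1}^Lq^{-2(S^3_1+\dots+S^3_{x-1})}\,S^+_x\,,\qquad
 S^-\,=\,\sum_{x=1}^LS^-_x\,q^{2(S^3_{x+1}+\dots+S^3_L)}\,.
\end{equation*}
For $2n\le L$, the highest weight space $\Hil^\HW_L(n)$ is the kernel of $S^+$
in $\Hil_L(n)$. It is also the orthogonal complement of $S^-\Hil_L(n-1)$ in
$\Hil_L(n)$, since $(S^-)^*=q^{L-2n+1}S^+$ there. The lowest energy at total
spin $L/2-n$ is
\begin{equation*}
 E(L,n)\,=\,\infspec\big(H^\kk_L\restriction\Hil^\HW_L(n)\big)\,.
\end{equation*}
The main theorem of \cite{NSS} reads as follows.

\begin{thm}\label{thm:kink}
For every integer $n\ge0$ and every $0<q<1$,
\begin{equation*}
 \lim_{L\to\infty}E(L,n)\,=\,\frac{(1-q^2)(1-q^n)}{(1+q^2)(1+q^n)}\,.
\end{equation*}
\end{thm}

For $n\ge1$ and $L\ge2n$ we will in fact prove
\begin{equation}\label{eq:rate}
 \eps_n\,\le\,E(L,n)\,\le\,\eps_n+\frac{C_n}{L-n}\,,
\end{equation}
with the explicit constant $C_n$ of Proposition \ref{prop:droplet}.

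\subsection{Other boundary conditions}

The droplet Hamiltonian with field strength $\delta\in\R$ and the cyclic
Hamiltonian are
\begin{equation*}
 H^{(\delta)}_L\,=\,H_L+\frac\delta2\,(\Num_1+\Num_L)\,,\qquad
 H^\cyc_L\,=\,H_L+h_{L,1}\,.
\end{equation*}
Let $E^{(\delta)}(L,n)$ and $E^\cyc(L,n)$ be their lowest eigenvalues on
$\Hil_L(n)$. Let $E_\Z(n)$ be the bottom of the spectrum of
$H_\Z=\sum_{x\in\Z}h_{x,x+1}$ on the $\ell^2$-space of configurations on $\Z$
with exactly $n$ down spins.

\begin{thm}\label{thm:other}
For every integer $n\ge0$, every $0<q<1$ and every $\delta\ge\eps_n$,
\begin{equation*}
 \lim_{L\to\infty}E^{(\delta)}(L,n)\,=\,\lim_{L\to\infty}E^\cyc(L,n)
 \,=\,E_\Z(n)\,=\,\eps_n\,.
\end{equation*}
\end{thm}

Since $\eps_n<1$, this includes the second main result of \cite{NSS}, which
assumes $\delta\ge1$. For $n=0$ all the energies are zero, so from now on
$n\ge1$.

\section{Droplet energies at fixed magnetization}\label{sec:droplet}

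In this section we prove Theorem \ref{thm:other}. Its last subsection is not
needed for Theorem \ref{thm:kink}.

\subsection{Set-up}

We label a configuration by the positions of its down spins. Let
$\X_n=\{\bx\in\Z^n:x_1<\dots<x_n\}$ and $\X_n(L)=\X_n\cap[1,L]^n$, so that
$\Hil_L(n)=\ell^2(\X_n(L))$. Let $\be_1,\dots,\be_n$ be the standard basis of
$\Z^n$. The \emph{neighbors} $\bx'\sim\bx$ of $\bx\in\X_n$ are those points
$\bx\pm\be_k$ that lie in $\X_n$. By (\ref{eq:matrices}), each cluster of down
spins has diagonal energy $1$. Hence $H_\Z$ acts on $\ell^2(\X_n)$ as the
bounded operator
\begin{equation*}
 (KF)(\bx)\,=\,\big(n-\#\{k:x_{k+1}=x_k+1\}\big)\,F(\bx)
 -\frac1{2\Delta}\sum_{\bx'\sim\bx}F(\bx')\,.
\end{equation*}
We use this formula for any $F$ that is defined at $\bx$ and its neighbors.

When the spins at $0$ and $L+1$ are up, the diagonal part of
$h_{0,1}+h_{L,L+1}$ is $\frac12(\Num_1+\Num_L)$. Therefore $\delta=1$ is the
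Dirichlet boundary condition:
\begin{equation}\label{eq:dirichlet}
 H^{(1)}_LF\,=\,KF\quad\text{on }\X_n(L)\,,\quad
 \text{if $F\in\Hil_L(n)$ is extended by zero to $\X_n$.}
\end{equation}

We will use each of the following two standard facts twice. The first is the
meeting condition of the Bethe ansatz.

\begin{lemma}\label{lem:meeting}
Let $\bx\in\X_n$, and let $F$ be defined at $\bx$ and at all $2n$ points
$\bx\pm\be_k$. Suppose that
\begin{equation}\label{eq:meeting}
 F(\bx+\be_k)+F(\bx-\be_{k+1})\,=\,2\Delta\,F(\bx)
\end{equation}
for every $k$ with $x_{k+1}=x_k+1$. Then
\begin{equation}\label{eq:free}
 (KF)(\bx)\,=\,\sum_{k=1}^n
 \left(F(\bx)-\frac{F(\bx+\be_k)+F(\bx-\be_k)}{2\Delta}\right).
\end{equation}
\end{lemma}

\begin{proof}
The right side minus the left side is the sum, over those $k$, of
$F(\bx)-[F(\bx+\be_k)+F(\bx-\be_{k+1})]/(2\Delta)$.
\end{proof}

\begin{lemma}\label{lem:PF}
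Let $W\subset\Hil_L(n)$ be an invariant subspace of $H^{(\delta)}_L$ that
contains a nonnegative function other than $0$. Then
$\infspec(H^{(\delta)}_L\restriction W)=E^{(\delta)}(L,n)$.
\end{lemma}

\begin{proof}
The matrix of $H^{(\delta)}_L$ on $\Hil_L(n)$ is real and symmetric, with
nonpositive off-diagonal entries. It is irreducible, because hops to the left
connect every configuration to $(1,\dots,n)$. By the Perron-Frobenius theorem,
the lowest eigenvalue of such a matrix has a strictly positive eigenvector.
This vector is not orthogonal to $W$. Its orthogonal projection onto $W$ is
therefore an eigenvector with the same eigenvalue.
\end{proof}

\subsection{An exact ground state for the droplet Hamiltonian}

For $0\le k\le n$ put
\begin{equation*}
 r_k\,=\,\frac{q^k+q^{n-k}}{1+q^n}\,=\,1-\frac{(1-q^k)(1-q^{n-k})}{1+q^n}\,.
\end{equation*}
Then $r_0=r_n=1$, and (\ref{eq:eps}) gives $r_1=r_{n-1}=\Delta(1-\eps_n)$. For
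$0<k<n$ we have $0<r_k<1$ and $r_{k-1}+r_{k+1}=2\Delta r_k$.

\begin{prop}\label{prop:droplet}
Let $C_n=\prod_{k=1}^{n-1}(1-r_k^2)^{-1}$. For $L\ge n$ and $\delta\ge\eps_n$,
\begin{equation*}
 \eps_n\,\le\,E^{(\delta)}(L,n)\,\le\,\eps_n+\frac{(\delta-\eps_n)\,C_n}{L-n+1}\,.
\end{equation*}
\end{prop}

\begin{proof}
Define a positive function on $\Z^n$ by
\begin{equation*}
 f(\bx)\,=\,\prod_{k=1}^{n-1}r_k^{\,x_{k+1}-x_k-1}\,.
\end{equation*}
It satisfies $f(\bx+\be_k)=(r_{k-1}/r_k)f(\bx)$ for $1\le k\le n$. Consequently
(\ref{eq:meeting}) holds for every $\bx$ and every $1\le k<n$, and
\begin{equation}\label{eq:ends}
 f(\bx-\be_1)\,=\,f(\bx+\be_n)\,=\,\Delta(1-\eps_n)\,f(\bx)\,.
\end{equation}
Inserting these relations in (\ref{eq:free}) gives
$Kf=[n-(n-1)-(1-\eps_n)]f=\eps_nf$.

Let $f_L$ be the restriction of $f$ to $\X_n(L)$. A point $\bx\in\X_n(L)$ has
at most two neighbors outside $\X_n(L)$, namely $\bx-\be_1$ if $x_1=1$ and
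$\bx+\be_n$ if $x_n=L$. By (\ref{eq:dirichlet}) and (\ref{eq:ends}),
\begin{equation*}
 H^{(1)}_Lf_L\,=\,\eps_nf_L+\frac{1-\eps_n}2\,(\Num_1+\Num_L)f_L\,,
 \qquad\text{that is,}\qquad H^{(\eps_n)}_Lf_L\,=\,\eps_nf_L\,.
\end{equation*}
Lemma \ref{lem:PF} with $W=\C f_L$ shows that $E^{(\eps_n)}(L,n)=\eps_n$. The
lower bound follows because $H^{(\delta)}_L$ increases with $\delta$.

For the upper bound we take $f_L$ as a trial vector:
\begin{equation*}
 E^{(\delta)}(L,n)\,\le\,\eps_n+\frac{\delta-\eps_n}2\cdot
 \frac{\|\Num_1f_L\|^2+\|\Num_Lf_L\|^2}{\|f_L\|^2}\,.
\end{equation*}
The denominator is at least $L-n+1$, since $f=1$ on every configuration with a
single cluster. A configuration with $x_1=1$ is determined by its gaps
$x_{k+1}-x_k-1\ge0$, and summing over these gives $\|\Num_1f_L\|^2\le C_n$. In
the same way, $\|\Num_Lf_L\|^2\le C_n$.
\end{proof}

\begin{remark}\label{rem:bethe}
Up to normalization, $f$ is the Bethe bound state of zero momentum used in
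\cite{NSS,FS}. As explained in \cite{NSS}, the recursion for its ratios goes
back to Yang and Yang \cite{YY} and was solved by Babbitt and Gutkin \cite{BG}.
The use of its positivity to locate the bottom of the spectrum is also taken
from \cite{NSS}. The simplification here comes from the choice
$\delta=\eps_n$, which makes $f_L$ an eigenvector of a finite matrix.
\end{remark}

\subsection{The infinite chain and the cyclic chain}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Proposition \ref{prop:droplet} gives the limit of $E^{(\delta)}(L,n)$.

Finitely supported functions are dense in $\ell^2(\X_n)$, and each of them has
a translate supported in some $\X_n(L)$. Since $K$ is bounded and translation
invariant, (\ref{eq:dirichlet}) gives $E_\Z(n)=\inf_LE^{(1)}(L,n)=\eps_n$.

For the ring, (\ref{eq:matrices}) shows that $0\le h_{L,1}\le\Num_1+\Num_L$.
The second inequality gives $E^\cyc(L,n)\le E^{(2)}(L,n)$, which tends to
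$\eps_n$. The first, together with $E^{(\eps_n)}(L,n)=\eps_n$, gives
\begin{equation*}
 H^\cyc_L\,\ge\,H_L\,\ge\,\eps_n-\frac{\eps_n}2\,(\Num_1+\Num_L)
 \qquad\text{on }\Hil_L(n)\,.
\end{equation*}
As in Anderson's lower bound \cite{And}, we average over the $L$ rotations of
the ring. This leaves $H^\cyc_L$ unchanged and replaces each $\Num_x$ by $n/L$.
Hence $E^\cyc(L,n)\ge\eps_n(1-n/L)$.
\end{proof}

\section{Droplet energies at fixed total spin}\label{sec:kink}

Theorem \ref{thm:kink} and the bounds (\ref{eq:rate}) follow at once from
Proposition \ref{prop:droplet} and the next identity.

\begin{prop}\label{prop:main}
For $n\ge1$ and $L\ge2n$, we have $E(L,n)=E^{(1)}(L-1,n)$.
\end{prop}

We first introduce a family of vectors on which $H^\kk_L$ acts by a discrete
Laplacian. We then show that pairing with them gives coordinates for the
highest weight vectors. The proposition is proved in Section \ref{sec:proof}.

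\subsection{The duality functions}

It is now convenient to regard a configuration as the set $X\subset[1,L]$ of
its down spins. For $0\le y\le L$, let $Z_y=q^{2(S^3_1+\dots+S^3_y)}$. This
operator is multiplication by
\begin{equation*}
 Z_y(X)\,=\,q^{\,y-2|X\cap[1,y]|}\,.
\end{equation*}
On $\Hil_L(n)$, both $Z_0=1$ and $Z_L=q^{L-2n}$ are scalars. The ratio
$Z_y(X)/Z_{y-1}(X)$ is $q^{-1}$ if $y\in X$ and $q$ otherwise, so
\begin{equation}\label{eq:quadratic}
 Z_{y-1}^2+Z_y^2\,=\,2\Delta\,Z_{y-1}Z_y\qquad(1\le y\le L)\,.
\end{equation}
We write $Z_Y=\prod_{y\in Y}Z_y$, and define the kink state
$\Omega_m\in\Hil_L(m)$ by
\begin{equation*}
 \Omega_m(X)\,=\,\prod_{x\in X}q^{-x}\,,\qquad|X|=m\,.
\end{equation*}

\begin{lemma}\label{lem:local}
For $Y\subset[1,L-1]$ and $y\in[1,L-1]$,
\begin{equation*}
 h^\kk_{y,y+1}\,Z_Y\Omega_n\,=\,
 \begin{cases}
  0&\text{if }y\notin Y\,,\\[3pt]
  \Big(Z_y-\dfrac{Z_{y-1}+Z_{y+1}}{2\Delta}\Big)Z_{Y\setminus\{y\}}\Omega_n
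   &\text{if }y\in Y\,.
 \end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
The operator $h^\kk_{y,y+1}$ commutes with $Z_x$ for all $x\ne y$, so it is
enough to consider $Y=\emptyset$ and $Y=\{y\}$. Fix the spins outside
$\{y,y+1\}$. If the two remaining spins are parallel, then
$Z_{y-1}+Z_{y+1}=2\Delta Z_y$ and both sides vanish. If they are antiparallel,
then $Z_{y-1}$ and $Z_{y+1}$ equal the same scalar $z$. In the basis
$\ket{\downarrow\uparrow},\ket{\uparrow\downarrow}$, up to a common factor,
$\Omega_n$ is $(q,1)$ and $Z_y\Omega_n$ is $z\,(1,q)$. The two claims then read
\begin{equation*}
 h^\kk\begin{bmatrix}q\\1\end{bmatrix}=0\,,\qquad
 h^\kk\begin{bmatrix}1\\q\end{bmatrix}
 =\begin{bmatrix}1\\q\end{bmatrix}-\frac1\Delta\begin{bmatrix}q\\1\end{bmatrix},
\end{equation*}
and both follow from (\ref{eq:matrices}).
\end{proof}

\begin{remark}\label{rem:duality}
Conjugation by $\Omega_n$ turns $-H^\kk_L$ into the generator of the asymmetric
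exclusion process. In that language, the case $|Y|=1$ of the lemma is
G\"artner's discrete Hopf-Cole transform \cite{Gar}, which gives the spectral
gap on a segment; see, for example, \cite{LL}. For general $Y$, the lemma and
(\ref{eq:quadratic}) express the duality of \cite[Theorem 4.2]{BCS}, a relative
of an earlier duality of Sch\"utz \cite{Sch}. Versions with open boundaries
are given in \cite{BC}.
\end{remark}

\subsection{Coordinates for the highest weight vectors}

\begin{lemma}\label{lem:coords}
Let $\psi\in\Hil^\HW_L(n)$, and let $Y$ range over subsets of $[1,L-1]$.
\begin{enumerate}
\item[(a)] If $|Y|<n$, then $\ip{Z_Y\Omega_n}{\psi}=0$.
\item[(b)] If $\ip{Z_Y\Omega_n}{\psi}=0$ for all $Y$ with $|Y|=n$, then
$\psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We evaluate $S^-Z_Y\Omega_{n-1}$ at a configuration $X$ with $|X|=n$. Put
\begin{equation*}
 u_x\,=\,q^{2|X\cap[1,x]|}\,=\,\frac{q^x}{Z_x(X)}\,,\qquad
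 w_x\,=\,q^{2|Y\cap[x,L]|}\,.
\end{equation*}
Removing a point $x$ from $X$ multiplies $Z_Y$ by $w_x$ and the kink state by
$q^x$. The weight of $S^-_x$ in $S^-$ is $q^{L-2n}/Z_x(X)$. Therefore
\begin{equation*}
 (S^-Z_Y\Omega_{n-1})(X)\,=\,q^{L-2n}\,(Z_Y\Omega_n)(X)\sum_{x\in X}u_xw_x\,.
\end{equation*}
The difference $u_{x-1}-u_x$ equals $(q^{-2}-1)u_x$ for $x\in X$ and vanishes
otherwise. Summation by parts gives
\begin{equation*}
 (q^{-2}-1)\sum_{x\in X}u_xw_x\,=\,\sum_{x=1}^L(u_{x-1}-u_x)w_x
 \,=\,q^{2|Y|}-q^{2n}+\sum_{y\in Y}(w_{y+1}-w_y)\,u_y\,.
\end{equation*}
Since $u_yZ_y(X)=q^y$ and the $w_x$ do not depend on $X$, the vector
\begin{equation*}
 \big(q^{2|Y|}-q^{2n}\big)\,Z_Y\Omega_n
 +\sum_{y\in Y}(w_{y+1}-w_y)\,q^y\,Z_{Y\setminus\{y\}}\Omega_n
\end{equation*}
is a multiple of $S^-Z_Y\Omega_{n-1}$. It is thus orthogonal to $\psi$. Its
first coefficient is nonzero when $|Y|<n$, so (a) follows by induction on
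$|Y|$, starting from $Y=\emptyset$.

(b) By (a), it suffices to show that the vectors $Z_Y\Omega_n$ with $|Y|\le n$
span $\Hil_L(n)$. The function $Z_x-qZ_{x-1}$ vanishes exactly on the
configurations that do not contain $x$. Hence, for $|X|=n$, the vector
$\prod_{x\in X}(Z_x-qZ_{x-1})\,\Omega_n$ is a nonzero multiple of the basis
vector of $X$. Expand this product into monomials of degree $n$ in
$Z_0,\dots,Z_L$. Whenever a factor $Z_y^2$ with $y\ge1$ occurs, replace it by
$2\Delta Z_{y-1}Z_y-Z_{y-1}^2$, using (\ref{eq:quadratic}). This preserves the
degree and lowers the sum of the indices, so the process terminates. As $Z_0$
and $Z_L$ are scalars, each remaining monomial is a multiple of some $Z_Y$ with
$Y\subset[1,L-1]$ and $|Y|\le n$.
\end{proof}

\subsection{Proof of the main proposition}\label{sec:proof}

Given $\psi\in\Hil^\HW_L(n)$, set
\begin{equation*}
 F(\by)\,=\,\ip{Z_{y_1}\cdots Z_{y_n}\Omega_n}{\psi}\,,\qquad\by\in[0,L]^n\,,
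\end{equation*}
and let $J\psi$ be the restriction of $F$ to $\X_n(L-1)$. This defines a linear
map $J:\Hil^\HW_L(n)\to\Hil_{L-1}(n)$, which is injective by Lemma
\ref{lem:coords}(b).

Let $\by\in\X_n(L-1)$. If $y_{k+1}=y_k+1$, then (\ref{eq:quadratic}) gives the
meeting condition $F(\by+\be_k)+F(\by-\be_{k+1})=2\Delta F(\by)$. Using the
self-adjointness of $H^\kk_L$ and Lemma \ref{lem:local}, and then Lemma
\ref{lem:meeting}, we find
\begin{equation*}
 (JH^\kk_L\psi)(\by)\,=\,\sum_{k=1}^n
 \left(F(\by)-\frac{F(\by+\be_k)+F(\by-\be_k)}{2\Delta}\right)\,=\,(KF)(\by)\,.
\end{equation*}
A neighbor of $\by$ outside $\X_n(L-1)$ has one coordinate equal to $0$ or $L$,
and $n-1$ distinct coordinates in $[1,L-1]$. Because $Z_0$ and $Z_L$ are
scalars, $F$ vanishes at such a neighbor by Lemma \ref{lem:coords}(a). So $F$
satisfies the Dirichlet condition, and (\ref{eq:dirichlet}) yields
\begin{equation}\label{eq:intertwine}
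 J\,H^\kk_L\,=\,H^{(1)}_{L-1}\,J\qquad\text{on }\Hil^\HW_L(n)\,.
\end{equation}
The range $W$ of $J$ is therefore invariant under $H^{(1)}_{L-1}$. Since $J$ is
injective, $E(L,n)=\infspec(H^{(1)}_{L-1}\restriction W)$.

By Lemma \ref{lem:PF}, it only remains to find a nonnegative function in
$W\setminus\{0\}$. Consider the product of $q$-singlets
\begin{equation*}
 \psi_0\,=\,s^{\otimes n}\otimes\ket{\uparrow}^{\otimes(L-2n)}\,.
\end{equation*}
Since $(S^+_1+q^{-2S^3_1}S^+_2)\,s=0$, the terms of $S^+\psi_0$ cancel in pairs,
and $\psi_0\in\Hil^\HW_L(n)$. Let $Y_0=\{1,3,\dots,2n-1\}$. Any other
$n$-element set $Y\subset[1,L-1]$ omits some $y\in Y_0$. For this $y$ we have
$h^\kk_{y,y+1}\psi_0=\psi_0$, and Lemma \ref{lem:local} gives
\begin{equation*}
 \ip{Z_Y\Omega_n}{\psi_0}\,=\,\ip{h^\kk_{y,y+1}Z_Y\Omega_n}{\psi_0}\,=\,0\,.
\end{equation*}
Thus $J\psi_0$ is supported on the single configuration $Y_0$, and it is
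nonzero because $J$ is injective. Hence $W$ contains the indicator function of
$Y_0$. This proves Proposition \ref{prop:main}, and with it Theorem
\ref{thm:kink}. \hfill$\square$

\begin{remark}\label{rem:MRRS}
The closest earlier result to (\ref{eq:intertwine}) is in \cite{MRRS}. To prove
that the Temperley-Lieb Hamiltonian has real spectrum for every real loop
parameter, its authors map each standard module on $L$ sites injectively into
a magnetization sector of a Hermitian spin chain on $L-1$ sites, intertwining
the two Hamiltonians. For $0<q<1$ these modules are the spaces
$\Hil^\HW_L(n)$, so the existence of a map of this kind is due to them. Their
map is defined on link patterns, and the verification of the intertwining
relation fills an appendix. We have not used their result, and we have not
compared the two maps entry by entry.
\end{remark}

\begin{remark}
For $n=1$, the matrix of $H^{(1)}_{L-1}$ is tridiagonal, with $1$ on the
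diagonal and $-1/(2\Delta)$ beside it. Proposition \ref{prop:main} then gives
$E(L,1)=1-\Delta^{-1}\cos(\pi/L)$, the value found by Koma and Nachtergaele
\cite{KN}. For general $n$, the proposition and (\ref{eq:dirichlet}) show that
$E(L,n)$ is nonincreasing in $L$. This monotonicity, due to \cite{NSS04}, was
one of the inputs of the original proof.
\end{remark}

\end{document}
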